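\documentclass{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem*{thma}{Theorem A}
\newtheorem*{thmb}{Theorem B}
\newtheorem*{thmc}{Theorem C}
\newtheorem*{lemd}{Lemma D}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\OO}{\mathrm{O}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Pol}{\mathcal{P}}
\newcommand{\abs}[1]{\vert #1\vert}
\newcommand{\norm}[1]{\Vert #1\Vert}

\begin{document}

\title[Harmonic maps on cohomogeneity one spheres]{Harmonic representatives of all stable homotopy classes on cohomogeneity one spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
On each sphere $\Sph^N$ we construct a conformally round metric of cohomogeneity one for which every map to a round sphere $\Sph^n$ with $n<N\le 2n-3$ is homotopic to a harmonic map. The same metric serves all these homotopy classes. The harmonic maps break the symmetry of the metric. They arise from local minima of a function on a space of polynomial maps.
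\end{abstract}

\maketitle

\section{Introduction}
We show in this paper that a single metric of cohomogeneity one on $\Sph^N$ admits harmonic representatives of all elements of all the groups $\pi_N(\Sph^n)$ with $n<N\le 2n-3$. The metric differs from the round metric by a conformal factor that depends on one variable. The target spheres are round throughout.

\smallskip

Eells and Sampson \cite{es} asked which homotopy classes contain harmonic maps. The case of maps between spheres appears in Yau's list of problems \cite{yau}. The classical approach is to impose so much symmetry that the harmonic map equation becomes an ordinary differential equation. Smith \cite{smith} and Ding \cite{ding} did this for joins and Hopf constructions of eigenmaps, see also \cite{qty}. P\"uttmann and Siffert \cite{ps} did it for equivariant self-maps of cohomogeneity one manifolds. In all these constructions the homotopy class is dictated by algebraic data, and for a general element of $\pi_N(\Sph^n)$ no such data are at hand.

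\smallskip

If the metric of the domain may be changed, there are two kinds of results. Ratto \cite{ratto} and Eells and Ratto \cite{er} keep a metric of cohomogeneity one and treat joins and Hopf constructions of eigenmaps. Siffert \cite{siffert} has related results for equivariant maps of non-compact manifolds. Eells and Ferreira \cite{ef} treat an arbitrary homotopy class on a manifold of dimension at least three. Their conformal factor depends on the class, and nothing is asserted about its symmetry. We obtain symmetric metrics and arbitrary stable classes at the same time. The symmetry is imposed on the metric, and most of it is given up for the maps.

\smallskip

The group $\OO(m+1)\times\OO(2)$ acts with cohomogeneity one on $\Sph^{m+2}\subset\R^{m+1}\times\C$, $m\ge1$. Its singular orbits are $\Sph^m$ and $\Sph^1$. We call a smooth metric on $\Sph^{m+2}$ {\em admissible} if it is invariant under this action and conformal to the round metric. The double suspension of a map $\omega:\Sph^m\to\Sph^n$ is
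\begin{gather*}
 \Sigma^2\omega:\Sph^{m+2}\to\Sph^{n+2},\quad (X,z)\mapsto\bigl(\abs{X}\,\omega(X/\abs{X}),z\bigr).
\end{gather*}

\begin{thma}
Let $\omega_i:\Sph^m\to\Sph^{n_i}$, $n_i\ge1$, be finitely many continuous maps and let $\mathcal N$ be a neighborhood of $\Sph^m$ in $\Sph^{m+2}$. There is an admissible metric $g$, equal to the round metric outside $\mathcal N$, such that each $\Sigma^2\omega_i$ is homotopic to a smooth harmonic map $(\Sph^{m+2},g)\to\Sph^{n_i+2}$.
\end{thma}

The theorems of Freudenthal and Serre turn this into the result announced above.

\begin{thmb}
For each $N\ge4$ there is an admissible metric $g$ on $\Sph^N$ such that, for all $3\le n<N$, each double suspension in $\pi_N(\Sph^n)$ contains a smooth harmonic map $(\Sph^N,g)\to\Sph^n$. In particular, if $n<N\le 2n-3$ then every map $(\Sph^N,g)\to\Sph^n$ is homotopic to a harmonic map.
\end{thmb}

Thus every element of the $j$-th stable stem, $j\ge1$, is represented by a harmonic map $\Sph^{n+j}\to\Sph^n$ for every $n\ge j+3$, whatever its order. We stress that the metrics are far from round inside $\mathcal N$. The problem for the round metric itself is not solved here.

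\smallskip

An $\OO(m+1)$-equivariant map $\Sph^m\to\Sph^n$ with $n<m$ is constant. Our maps therefore have to solve a partial differential equation. They are close to the singular harmonic map $(X,z)\mapsto(0,z/\abs{z})$ except in a thin tube around $\Sph^m$. The normal disc of this tube at $x\in\Sph^m$ is mapped approximately onto a hemisphere of dimension two. We record the pole of this hemisphere and the scale at which it is reached in the direction and the length of a vector $\xi(x)\in\R^{n+1}$. The conformal factor acts as a filter: it lets the spherical harmonics of $\xi$ of degree at most $\ell$ pass, all in the same way, and suppresses the others.

To be precise, let $\Pol_\ell$ be the space of polynomial maps $\Sph^m\to\R^{n+1}$ of degree at most $\ell$. In Section\,\ref{profile} we fix a number $0<\eta<\frac14$ and a smooth function $P\ge0$ on $[1-2\eta,1+2\eta]$ whose only zero is $1$. Both are independent of $m$, $n$ and $\ell$. Set
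\begin{gather*}
 \mathcal O=\bigl\{\xi\in\Pol_\ell\;\big\vert\;\max\bigl\vert\abs{\xi}-1\bigr\vert<2\eta\bigr\}
 \quad\text{and}\quad \Phi(\xi)=\int_{\Sph^m}P(\abs{\xi})\,dx .
\end{gather*}

\begin{thmc}
Let $m$ and $\mathcal N$ be given and let $\ell$ be sufficiently large. There are admissible metrics $g_R$, defined for large $R$ and round outside $\mathcal N$, with the following property. For each $n$ and all sufficiently large $R$ there is a smooth function $\E_R:\mathcal O\to\R$ such that
\begin{enumerate}
\item each critical point $\xi$ of $\E_R$ yields a smooth harmonic map $(\Sph^{m+2},g_R)\to\Sph^{n+2}$ homotopic to $\Sigma^2(\xi/\abs{\xi})$,
\item $d\E_R\to d\Phi$ uniformly on $\mathcal O$ as $R\to\infty$.
\end{enumerate}
\end{thmc}

In dimensions greater than two a map can change its homotopy class at an arbitrarily small cost in energy. The function $\Phi$ behaves differently, because a polynomial of bounded degree cannot concentrate.

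\begin{lemd}
Let $\omega:\Sph^m\to\Sph^n$ be continuous. For all sufficiently large $\ell$ there is a connected open set $\mathcal U\subset\Pol_\ell$ with compact closure in $\mathcal O$ such that $\xi/\abs{\xi}$ is homotopic to $\omega$ for all $\xi\in\mathcal U$ and such that $\inf_{\mathcal U}\Phi<\min_{\partial\mathcal U}\Phi$.
\end{lemd}

Several ingredients have well-known models. The damped pendulum of Section\,\ref{profile} is that of J\"ager and Kaul \cite{jk}, and its solutions play the role of the leaves that Hardt and Simon \cite{hs} use to resolve a minimizing cone. Prescribing a finite part of a spectrum by nearly decoupling the domain is an idea of Colin de Verdi\`ere \cite{cdv}. Lemma\,D resembles the way in which a bound on the action density preserves the topological charge on a lattice \cite{luscher}. The gluing is a Lyapunov--Schmidt reduction of the usual kind.

\smallskip

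Section\,\ref{metrics} contains the harmonic map equation for admissible metrics. In Section\,\ref{profile} we describe the maps near the singular orbit $\Sph^m$, and in Section\,\ref{filter} we construct the filter. Section\,\ref{gluing} solves the equation up to an error in $\Pol_\ell$. In Section\,\ref{reduced} we compute this error and prove Theorems\,C, A and~B. The elementary proof of Lemma\,D is given in Section\,\ref{polynomials}.

\bigskip

\section{The harmonic map equation for admissible metrics}
\label{metrics}
We write the points of $\Sph^{m+2}$ as
\begin{gather*}
 (X,z)=\bigl(\tanh s\cdot x,\;e^{it}/\cosh s\bigr),\qquad x\in\Sph^m,\quad 0\le s\le\infty .
\end{gather*}
The orbit $\Sph^1$ lies at $s=0$ and the orbit $\Sph^m$ at $s=\infty$. The round metric is $g_0=\cosh^{-2}s\cdot\hat g$, where
\begin{gather*}
 \hat g=ds^2+\sinh^2s\cdot g_{\Sph^m}+dt^2
\end{gather*}
is the product of hyperbolic space and a circle. For a positive function $w(s)$, the energy of a map $u$ with respect to the metric $(w^{1/m}/\tanh s)^2g_0$ is, up to the factor $2\pi$,
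\begin{gather*}
 E(u)=\frac1{4\pi}\int w\,\abs{du}^2_{\hat g}\;ds\,dx\,dt .
\end{gather*}
We call $k=w'/w$ the {\em drift}. It determines the metric up to a constant factor. The round metric has the drift $m/(\sinh s\cosh s)$. A smooth function $k$ on $]0,\infty[$ that equals the round drift near $0$ and vanishes near $\infty$ defines an admissible metric. Indeed, the conformal factor is then constant near $\Sph^1$ and a constant multiple of $\abs{X}^{-2}$ near $\Sph^m$.

Set $\kappa=\sinh^{-2}s$ and
\begin{gather*}
 \D=\partial_s^2+k\,\partial_s+\kappa\,\Delta_{\Sph^m}+\partial_t^2 .
\end{gather*}
This operator is smooth and elliptic across $s=0$. A smooth map $u$ to $\Sph^{n+2}$ is harmonic if and only if $\D u+\abs{du}^2_{\hat g}\,u=0$.

\smallskip

All maps to $\R^{n+1}\times\C$ below are $\OO(2)$-equivariant. They are of the form $u=(f,he^{it})$, where $f(s,x)\in\R^{n+1}$ and $h(s,x)\in\R$. We regard $\R^{n+1}$ as a subspace of $\R^{n+1}\times\C$. For equivariant variations of a map to $\Sph^{n+2}$ we have
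\begin{gather}
\label{variation}
 dE(u)\,\dot u=-\int w\,\langle\D u+\abs{du}^2_{\hat g}\,u,\dot u\rangle\,ds\,dx .
\end{gather}
The vector $\D u+\abs{du}_{\hat g}^2\,u$ is perpendicular to $u$. Where $h\neq0$ it is hence determined by its component in $\R^{n+1}$, which is
\begin{gather}
\label{fpart}
 (\D+1)f+\bigl(\abs{df}_{\hat g}^2+\abs{dh}_{\hat g}^2-\abs{f}^2\bigr)f .
\end{gather}

\begin{lemma}
\label{homotopy}
Let $u=(f,he^{it}):\Sph^{m+2}\to\Sph^{n+2}$ be continuous with $h\ge0$. Then $u$ is homotopic to the double suspension of $\omega=f_{\vert\Sph^m}:\Sph^m\to\Sph^n$.
\end{lemma}

\begin{proof}
Let $f_r$, $0\le r\le1$, be the linear interpolation between $f$ and $\abs{X}\,\omega(X/\abs{X})$. We have $\abs{f_r}\le1$, with equality on $\Sph^m$. Hence $\bigl(f_r,(1-\abs{f_r}^2)^{1/2}e^{it}\bigr)$ is a continuous homotopy.
\end{proof}

\bigskip

\section{The profiles near the singular orbit}
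\label{profile}
For large $s$ the coefficient $\kappa$ is small. If it is neglected, a map $(\sin\theta(s)\,\omega(x),\cos\theta(s)\,e^{it})$ is harmonic if $\theta''+k\theta'+\sin\theta\cos\theta=0$. In this section we study this equation in a variable $\sigma\in\R$, which will later be $s-R$.

Near $\sigma=-\infty$ we use the drift $-\frac{13}6$. The linearization at $\theta=0$ then has the solutions $e^{2\sigma/3}$ and $e^{3\sigma/2}$. The point of this choice is that the cube of the first solution is smaller than the second.

\begin{lemma}
\label{profiles}
There are numbers $K_0>0$ and $0<\eta<\frac14$, a smooth function $k_*$ on $\R$ with $k_*=-\frac{13}6$ for $\sigma\le-K_0$ and $k_*=0$ for $\sigma\ge1$, and a smooth family of solutions $\theta_A:\R\to\,]0,\frac\pi2[$, $\abs{A-1}\le2\eta$, of
\begin{gather}
\label{pendulum}
 \theta''+k_*\theta'+\sin\theta\cos\theta=0
\end{gather}
such that
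\begin{alignat}{2}
 \sin\theta_A&=\tanh(\sigma+a(A)) &&\text{for }\sigma\ge1,\label{right}\\
 \sin\theta_A&=A\bigl(e^{2\sigma/3}-b(A)e^{3\sigma/2}\bigr)+O(e^{2\sigma})\qquad&&\text{for }\sigma\le0.\label{left}
\end{alignat}
Here $a$ and $b$ are smooth functions with $b'>0$. The expansion \eqref{left} may be differentiated with respect to $\sigma$ and $A$.
\end{lemma}

\begin{proof}
For $(A,B)$ near $(1,0)$ consider the integral equation
\begin{gather*}
 \theta(\sigma)=Ae^{2\sigma/3}-Be^{3\sigma/2}
 +\tfrac65\int_{-\infty}^\sigma\bigl(e^{3(\sigma-r)/2}-e^{2(\sigma-r)/3}\bigr)(\theta-\sin\theta\cos\theta)(r)\,dr
\end{gather*}
on $]-\infty,-K_0]$. We have $\theta-\sin\theta\cos\theta=O(\theta^3)$ and $3\cdot\frac23>\frac32$. For large $K_0$ the contraction principle therefore applies to the last summand in the norm $\sup e^{-2\sigma}\abs{\,\cdot\,}$. We get solutions
\begin{gather*}
 \theta_{A,B}=Ae^{2\sigma/3}-Be^{3\sigma/2}+O(e^{2\sigma})
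\end{gather*}
of \eqref{pendulum} with the drift $-\frac{13}6$. They depend smoothly on $(A,B)$, and the expansion may be differentiated. Since $\partial_A\theta_{A,B}$ and $\partial_B\theta_{A,B}$ are independent solutions of the linearized equation, $(A,B)$ are local coordinates on the space of solutions.

If $K_0$ is large, $\theta_{1,0}$ is small and has positive derivative. We extend it to a smooth function $\theta$ on $\R$ with $\theta'>0$ and $\theta=\arcsin\tanh\sigma$ for $\sigma\ge1$, and we define $k_*$ by \eqref{pendulum}. Then $k_*$ has the required form. Let $W>0$ be given by $W'/W=k_*$ and $W=e^{-13\sigma/6}$ for $\sigma\le-K_0$.

For small $a$ let $\theta^a$ be the solution of \eqref{pendulum} that equals $\arcsin\tanh(\sigma+a)$ for $\sigma\ge1$. Near $-\infty$ it equals $\theta_{A(a),B(a)}$ with smooth functions $A(a)$ and $B(a)$, and its values lie in $]0,\frac\pi2[$. The functions $F=\sin\theta$ and $Z=\partial_a\theta^a{}_{\vert a=0}$ satisfy
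\begin{gather}
\label{height}
 (WF')'+W(\theta'^2+\cos^2\theta)F=0,\qquad (WZ')'+W\cos2\theta\cdot Z=0 .
\end{gather}
Hence
\begin{gather*}
 \bigl(W(Z'F-ZF')\bigr)'=W(\theta'^2+\sin^2\theta)\,ZF .
\end{gather*}
For $\sigma\ge1$ we have $Z=1/\cosh\sigma>0$, and $W(Z'F-ZF')$ tends to $0$ at $+\infty$. On each interval $]\sigma_0,\infty[$ on which $Z>0$, this Wronskian is thus increasing and negative, and $Z/F$ is decreasing. It follows that $Z>0$ everywhere. Letting $\sigma\to-\infty$ we get
\begin{gather*}
 A'(0)=\lim Z/F>0\quad\text{and}\quad-\tfrac56B'(0)=\lim W(Z'F-ZF')<0 .
\end{gather*}
We can therefore use $A$ as the parameter of the family. Since $B(0)=0$, the function $b=B/A$ has positive derivative near $A=1$.
\end{proof}

The function $P$ of the introduction is
\begin{gather}
\label{potential}
 P(A)=\tfrac56\int_1^Ar\,\bigl(b(r)-b(1)\bigr)\,dr .
\end{gather}

We also need a supersolution for the linearized problem. Fix a smooth positive function $\mu(\sigma)$ with $\mu=1$ for $\sigma\le0$ and $\mu=e^{-\sigma}$ for $\sigma\ge1$. Set
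\begin{gather*}
 \rho=e^\sigma\mu\quad\text{and}\quad V_A=\theta_A'^2+\cos^2\theta_A .
\end{gather*}
Thus $\rho=e^\sigma$ for $\sigma\le0$ and $\rho=1$ for $\sigma\ge1$.

\begin{lemma}
\label{super}
After decreasing $\eta$ there is a smooth function $\chi(\sigma)$ with $C^{-1}\rho\le\chi\le C\rho$ and
\begin{gather*}
 \mu^{-2}(\chi''+k_*\chi'+V_A\chi)\le-\tfrac34\rho\quad\text{for }\abs{A-1}\le2\eta .
\end{gather*}
Near $\sigma=\infty$, $\chi$ is a smooth function of $e^{-2\sigma}\ge0$.
\end{lemma}

\begin{proof}
With $F=\sin\theta_1$ we set $\chi=FG$, where
\begin{gather*}
 G(\sigma)=\int_{-\infty}^\sigma\frac1{WF^2(r)}\Bigl(\int_r^\infty\mu^2\rho\,WF\Bigr)\,dr .
\end{gather*}
Near $-\infty$ the inner integral is comparable to $e^{-r/2}$ and $WF^2$ is comparable to $e^{-5r/6}$. Hence $G$ is comparable to $e^{\sigma/3}$ and $\chi$ to $e^\sigma$. Near $+\infty$ the inner integral is $e^{-2r}$ times a smooth function of $e^{-2r}$. Hence $G$ is a smooth positive function of $e^{-2\sigma}$. By \eqref{height},
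\begin{gather*}
 \chi''+k_*\chi'+V_1\chi=(WF)^{-1}(WF^2G')'=-\mu^2\rho .
\end{gather*}
Finally, \eqref{right} and \eqref{left} show that $\mu^{-2}V_A\to\mu^{-2}V_1$ uniformly as $A\to1$.
\end{proof}

From now on $k_*$, $W$, $\eta$ and $P$ are fixed.

\bigskip

\section{Drifts with prescribed resonances}
\label{filter}
Let $\lambda_l=l(l+m-1)$ be the eigenvalues of $-\Delta_{\Sph^m}$. Note that $\lambda_{l+1}-\lambda_l\ge1$. On spherical harmonics of degree $l$ the equation $(\D+1)f=0$ reads
\begin{gather}
\label{mode}
 y''+ky'+(1-\lambda_l\kappa)\,y=0 .
\end{gather}
If $k$ is round near $0$, the solutions that are bounded near $0$ are the multiples of one solution $y_l=s^l(1+O(s^2))$. The product of $y_l$ with a spherical harmonic of degree $l$ is smooth across $s=0$.

For the constant drift $-\frac{13}6$, the Frobenius method in the variable $e^{-2s}$ gives solutions
\begin{gather}
\label{frobenius}
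 p_l=e^{2s/3}\bigl(1+O(e^{-2s})\bigr)\quad\text{and}\quad q_l=e^{3s/2}\bigl(1+O(e^{-2s})\bigr)
\end{gather}
on $]0,\infty[$. The solution $p_l$ is positive. Indeed, $\kappa=\sum_{i\ge1}4ie^{-2is}$, so the coefficients of $p_l=e^{2s/3}\sum_ja_je^{-2js}$ satisfy $2j(2j+\frac56)a_j=\lambda_l\sum_{i=1}^j4i\,a_{j-i}$.

\begin{theorem}
\label{design}
Let $s_*>0$ and $\lambda_{\ell+1}>\sinh^2s_*$. There are $T>s_*$, $\epsilon_0>0$ and a smooth family of drifts $k_c$, $c\in[-1,1]^{\ell+1}$, that are round on $]0,s_*]$ and equal to $-\frac{13}6$ on $[T,\infty[$, with the following properties.
\begin{enumerate}
\item For each $\abs{\epsilon}\le\epsilon_0$ there is a $c$ such that, for all $l\le\ell$, the solution $y_l$ is a multiple of $p_l-\epsilon q_l$ on $[T,\infty[$.
\item For each $c$ and each $l>\ell$, the solution $y_l$ is not a multiple of $p_l$ on $[T,\infty[$.
\end{enumerate}
\end{theorem}

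It is essential that the number $\epsilon$ in (1) is the same for all $l\le\ell$.

\begin{proof}
We use the Pr\"ufer angles $\psi_l$ given by $\tan\psi_l=y_l/y_l'$, normalized by $\psi_l(0)=0$ for $l\ge1$ and $\psi_0(0)=\frac\pi2$. They solve
\begin{gather}
\label{pruefer}
 \psi'=1-\nu\kappa\sin^2\psi+k\sin\psi\cos\psi
\end{gather}
with $\nu=\lambda_l$. The drift will consist of $\ell+2$ short strong pulses. The length of the $l$-th gap between them will control $\psi_l$.

\smallskip

{\em The first pulse.} Let $\bar s>s_*$ be given by $\lambda_{\ell+1}\kappa(\bar s)=1$. Fix a drift $\bar k$ that is round on $]0,s_*]$ and vanishes on $[\bar s,\infty[$. For this drift, $y_{\ell+1}$ and $y_{\ell+1}'$ are positive on $]0,\bar s]$, because $(wy_{\ell+1}')'=w(\lambda_{\ell+1}\kappa-1)y_{\ell+1}$. On $]\bar s,\infty[$ the zeros of $y_l'$ are simple for $l\le\ell$. We can thus choose $s_0>\bar s$ such that $\psi_{\ell+1}(s_0)\in\,]0,\frac\pi2[$ and
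\begin{gather*}
 \abs{\psi_l(s_0)-i_l\pi}<\tfrac\pi2\quad\text{with }i_l\in\Z\text{ for }l\le\ell .
\end{gather*}

\smallskip

{\em The gaps.} For $s\ge s_0$ and $-\frac12\le\nu\le\lambda_{\ell+1}$ let $\psi^{\nu,s}$ be the solution of \eqref{pruefer} with $k=0$ that vanishes at $s$. To the right of $s$ it has positive derivative and is strictly decreasing in $\nu$. It reaches $\frac\pi2$ at a point $S(\nu,s)$ that depends smoothly on $(\nu,s)$. From $\lambda_{\ell+1}\kappa(\bar s+r)\le e^{-2r}$ we get $S(\nu,s)\le s+\frac\pi2+\frac12$. Given $c=(c_0,\dots,c_\ell)$ we define
\begin{gather*}
 \nu_j=\lambda_j+\tfrac12c_j\quad\text{and}\quad s_{j+1}=S(\nu_j,s_j)\quad\text{for }0\le j\le\ell .
\end{gather*}
For $l\le\ell+1$ we have $(\psi^{\lambda_l,s_j})'\le1$, and therefore
\begin{gather}
\label{gap}
 \psi^{\lambda_l,s_j}(s_{j+1})\in
 \begin{cases}
 \,]0,\frac\pi2[ &\text{if }\lambda_l>\nu_j,\\
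 \,]\frac\pi2,\pi[ &\text{if }\lambda_l<\nu_j.
 \end{cases}
\end{gather}
By compactness these values keep a fixed distance from $\frac\pi2$ as long as $\abs{\lambda_l-\nu_j}\ge\frac12$. This condition holds if $j\neq l$, and also if $j=l$ and $c_l=\pm1$.

\smallskip

{\em The pulses.} Let $\beta$ be a smooth non-decreasing function with $\beta=0$ on $]-\infty,0]$ and $\beta=1$ on $[1,\infty[$. For a large number $L$ we set
\begin{gather*}
 k_c(s)=\bar k(s)-L^2\sum_{j=0}^{\ell+1}\beta'\bigl(L(s-s_j)\bigr)-\tfrac{13}6\,\beta\bigl(L(s-s_{\ell+1})\bigr).
\end{gather*}
This drift equals $-\frac{13}6$ to the right of $T_c=s_{\ell+1}+1/L$, and $T_c<T:=s_0+3\ell+4$. In the variable $r=L(s-s_j)\in[0,1]$, equation \eqref{pruefer} becomes, for $l\le\ell+1$,
\begin{gather*}
 d\psi_l/dr=-L\beta'(r)\sin\psi_l\cos\psi_l+O(1/L).
\end{gather*}
Suppose that $\abs{\psi_l-i\pi}\le\frac\pi2-\delta$ at $r=0$, with $i\in\Z$ and $\delta>0$ independent of $L$. The first term points towards $i\pi$, so $\abs{\psi_l-i\pi}\le\frac\pi2-\frac\delta2$ for all $r$ if $L$ is large. The derivative of $\abs{\psi_l-i\pi}$ is then at most $-\delta'L\beta'\abs{\psi_l-i\pi}+O(1/L)$ for some $\delta'>0$. Hence $\psi_l=i\pi+O(1/L)$ at $r=1$.

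Each pulse thus moves $\psi_l$ to the nearest multiple of $\pi$, up to $O(1/L)$. Let $l\le\ell$ and $c_l=\pm1$. By \eqref{gap} and induction on $j$, the $j$-th gap together with the pulse after it adds $\pi$ if $\lambda_l<\nu_j$ and adds $0$ otherwise. We obtain
\begin{gather}
\label{faces}
 \psi_l(T_c)=\bigl(i_l+\ell-l+\tfrac{1+c_l}2\bigr)\pi+O(1/L)\quad\text{if }c_l=\pm1,
\end{gather}
uniformly in the other parameters $c_j$. In the same way, $\psi_{\ell+1}(T_c)=O(1/L)$ for all $c$.

\smallskip

{\em Proof of $(1)$.} Choose $\epsilon_0$ such that $p_l-\epsilon q_l>0$ on $[s_0,T]$ for $\abs\epsilon\le\epsilon_0$ and $l\le\ell$. The Pr\"ufer angle $\vartheta_l(c)\in\,]0,\pi[$ of this function at $T_c$ is continuous in $c$. It lies in a compact subset of $]0,\pi[$ that is independent of $L$ and $\epsilon$. We fix $L$ so large that, by \eqref{faces}, the function
\begin{gather*}
 \psi_l(T_c)-(i_l+\ell-l)\pi-\vartheta_l(c)
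\end{gather*}
is negative on the face $c_l=-1$ and positive on the face $c_l=1$. By the Poincar\'e--Miranda theorem, $\ell+1$ continuous functions on $[-1,1]^{\ell+1}$ with these signs have a common zero.

\smallskip

{\em Proof of $(2)$.} We may assume that $\psi_{\ell+1}(T_c)<\frac\pi4$ for all $c$. Since $\psi_l\sim s/l$ near $0$, comparison in \eqref{pruefer} gives $0<\psi_l\le\psi_{\ell+1}$ for $l>\ell$. To the right of $T_c$ we have $\psi_l'\le1-\frac{13}{12}<0$ wherever $\psi_l=\frac\pi4$. Hence $0<\psi_l<\frac\pi4$, i.e., $y_l'/y_l>1$, on $[T_c,\infty[$. On the other hand, $p_l'/p_l\to\frac23$.
\end{proof}

\bigskip

\section{The approximate solutions and their correction}
\label{gluing}
We choose $s_*$ with $\{s\ge s_*\}\subset\mathcal N$, and we fix $\ell$ with $\lambda_{\ell+1}>\sinh^2s_*$. For large $R$ set $\sigma=s-R$. Let $c(R)$ be a parameter provided by Theorem\,\ref{design} for
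\begin{gather*}
 \epsilon=b(1)\,e^{-5R/6}.
\end{gather*}
The metric $g_R$ is the admissible metric that is round for $s\le s_*$ and has the drift
\begin{gather*}
 k=k_{c(R)}\ \text{ for }s\le R-K_0,\qquad k=k_*(\sigma)\ \text{ for }s\ge T .
\end{gather*}
It does not depend on $n$. A constant factor in the energy is irrelevant, and we normalize $w$ by $w=W(\sigma)$ for $s\ge T$. Then $w\le Ce^{-13\sigma/6}$ for $\sigma\le0$.

We now fix $n$. Until the proof of Theorem\,C is complete, all constants are independent of $R$ and of $\xi\in\mathcal O$.

\subsection{Weighted norms}
All estimates refer to the auxiliary metric $\tilde g=\mu(\sigma)^2\hat g$. For $\sigma\ge1$ and in the coordinate $\tilde z=e^{-\sigma+it}$ we have
\begin{gather*}
 \tilde g=\abs{d\tilde z}^2+r_R^2\,g_{\Sph^m},\qquad\mu^{-2}\D=\Delta_{\tilde z}+r_R^{-2}\Delta_{\Sph^m},\qquad r_R=\tfrac12e^R\bigl(1-e^{-2R}\abs{\tilde z}^2\bigr).
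\end{gather*}
Hence $\tilde g$ is a smooth metric on $\Sph^{m+2}$ whose geometry is bounded uniformly in $R$. The operator $\tilde\D=\mu^{-2}\D$ is the sum of the Laplacian of $\tilde g$ and a vector field that is uniformly bounded together with its derivatives. A map $u$ is harmonic for $g_R$ if and only if
\begin{gather*}
 \tau(u):=\tilde\D u+\abs{du}_{\tilde g}^2\,u
\end{gather*}
vanishes. We use the norms
\begin{gather*}
 \norm{\phi}_j=\sup_{p\in\Sph^{m+2}}\rho(p)^{-1}\norm{\phi}_{C^{j,1/2}(B_1(p))},\qquad j=0,2,
\end{gather*}
where the balls and the H\"older norms are those of $\tilde g$. On $\Pol_\ell$ we use $\norm{\zeta}=e^R\norm{\zeta}_{L^2}$.

\subsection{The approximate solutions}
We decompose $\xi\in\Pol_\ell$ into spherical harmonics $\xi_0+\ldots+\xi_\ell$. By the choice of $c(R)$ there are numbers $d_l\neq0$ with $d_ly_l=e^{-2R/3}(p_l-\epsilon q_l)$ for $T\le s\le R-K_0$. The function
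\begin{gather*}
 Y\xi=\sum_{l=0}^\ell d_l\,y_l(s)\,\xi_l(x)
\end{gather*}
solves $(\D+1)Y\xi=0$ for $\sigma\le-K_0$. By \eqref{frobenius},
\begin{gather}
\label{Y}
 Y\xi=\bigl(e^{2\sigma/3}-b(1)e^{3\sigma/2}\bigr)\,\xi+O(e^{-2s+2\sigma/3})\quad\text{for }T\le s\le R-K_0 .
\end{gather}
Since the family $k_c$ is compact, $Y\xi=O(e^{2\sigma/3})$ on all of $\{\sigma\le-K_0\}$. Both estimates hold with derivatives.

For $\xi\in\mathcal O$ we define $v=v_\xi=\bigl(f_\xi,(1-\abs{f_\xi}^2)^{1/2}e^{it}\bigr)$ by
\begin{gather*}
 f_\xi=\bigl(1-\beta(s-\tfrac R2)\bigr)\,Y\xi+\beta(s-\tfrac R2)\,\sin\theta_{\abs{\xi(x)}}(\sigma)\,\frac{\xi(x)}{\abs{\xi(x)}},
\end{gather*}
with the cut-off function $\beta$ of Section\,\ref{filter}. For $\sigma\ge1$, formula \eqref{right} gives
\begin{gather*}
 v=\frac1{1+e^{-2a}\abs{\tilde z}^2}\Bigl(\bigl(1-e^{-2a}\abs{\tilde z}^2\bigr)\frac{\xi}{\abs\xi},\;2e^{-a}\tilde z\Bigr),\qquad a=a(\abs{\xi}).
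\end{gather*}
Thus $v:\Sph^{m+2}\to\Sph^{n+2}$ is smooth and has uniformly bounded derivatives. By Lemma\,\ref{homotopy} it is homotopic to $\Sigma^2(\xi/\abs\xi)$.

\begin{lemma}
\label{error}
We have $\norm{\tau(v)}_0\le Ce^{-R/4}$. For large $R$ we also have
\begin{gather}
\label{barrier}
 \tilde\D\chi+\abs{dv}^2_{\tilde g}\,\chi\le-\tfrac12\rho\quad\text{on }\{s\ge T\}.
\end{gather}
\end{lemma}

\begin{proof}
For $s\le\frac R2$, formula \eqref{fpart} gives $\tau(v)=O(e^{2\sigma})=O(e^{-R/2}\rho)$. For $\frac R2\le s\le\frac R2+1$, the expansions \eqref{left} and \eqref{Y} give $f_\xi-Y\xi=O(e^{3\sigma/2})$, and hence $\tau(v)=O(e^{-R/4}\rho)$. For $s\ge\frac R2+1$, equation \eqref{pendulum} leaves only the terms with derivatives in $x$. They are $O(\mu^{-2}\kappa)=O(e^{-R/2}\rho)$. The derivatives of $\tau(v)$ satisfy the same bounds.

Moreover, $\abs{dv}^2_{\tilde g}-\mu^{-2}V_{\abs\xi}$ tends to $0$ uniformly. Indeed, both terms tend to $1$ for $s\le\frac R2+1$, and their difference is $O(\mu^{-2}\kappa)$ for larger $s$. Now \eqref{barrier} follows from Lemma\,\ref{super}.
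\end{proof}

\subsection{The linearized problem}
Fix a smooth function $\gamma(s)\ge0$, $\gamma\not\equiv0$, with compact support in an interval $]0,s'[\,\subset\,]0,s_*[$ on which $y_0,\dots,y_\ell$ are positive. On this interval the $y_l$ do not depend on $R$, and $w$ is a constant multiple of $\tanh^ms$. For an equivariant map $u=(f,he^{it})$ let $I(u)\in\Pol_\ell$ be the orthogonal projection of
\begin{gather*}
 \int\gamma(s)\tanh^ms\;f(s,\,\cdot\,)\,ds
\end{gather*}
to $\Pol_\ell$. Let $\Pi_v$ denote the orthogonal projection to $v^\perp$. For equivariant vector fields $\phi$ along $v$, i.e., $\phi\perp v$, and for $\zeta\in\Pol_\ell$ we set
\begin{gather*}
 J\phi=\Pi_v\tilde\D\phi+\abs{dv}^2_{\tilde g}\,\phi\quad\text{and}\quad\mathcal L(\phi,\zeta)=\bigl(J\phi-\Pi_v(\gamma\zeta),\,I(\phi)\bigr).
\end{gather*}

\begin{lemma}
\label{linear}
For large $R$ the operator $\mathcal L$ is invertible, and
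\begin{gather*}
 \norm{\phi}_2+\norm{\zeta}\le C\bigl(\norm{J\phi-\Pi_v(\gamma\zeta)}_0+\norm{I(\phi)}\bigr).
\end{gather*}
\end{lemma}

\begin{proof}
The operator $\mathcal L$ is Fredholm of index zero, so it suffices to prove the estimate.

Where $\phi\neq0$ we have $\tilde\D\abs{\phi}+\abs{dv}_{\tilde g}^2\abs{\phi}\ge-\abs{J\phi}$. Suppose that $\abs\phi/\chi$ attains a positive maximum $M$ over the compact set $\{s\ge T\}$ at an interior point. At this point $\tilde\D\abs\phi\le M\tilde\D\chi$, and \eqref{barrier} gives $M\le2\abs{J\phi}/\rho$. Together with the interior Schauder estimates for $J$ this yields
\begin{gather}
\label{apriori}
 \norm{\phi}_2\le C\bigl(\norm{J\phi}_0+e^R\sup\nolimits_{s\le T}\abs{\phi}\bigr).
\end{gather}

Assume that the lemma fails. Then there are sequences $R\to\infty$, $\xi\in\mathcal O$ and $(\phi,\zeta)$ for which the left side of the estimate is $1$ and the bracket on the right tends to $0$. On compact subsets of $\{s<\infty\}$ the maps $v$ converge smoothly to $(0,e^{it})$. Along a subsequence, $c(R)$ converges to some $c$, $e^R\zeta$ converges to some $\zeta_\infty$, and $e^R\phi$ converges locally in $C^2$. The limit is equivariant and perpendicular to $(0,e^{it})$, so it is of the form $(f,0)$. With the drift $k_c$ we have
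\begin{gather*}
 (\D+1)f=\gamma\zeta_\infty,\qquad I(f)=0,\qquad\abs{f}\le Ce^s .
\end{gather*}
By \eqref{apriori}, $f$ and $\zeta_\infty$ are not both zero. Since $\epsilon\to0$, the solutions $y_0,\dots,y_\ell$ for the drift $k_c$ are multiples of $p_0,\dots,p_\ell$ on $[T,\infty[$.

Let $y(s)$ and $\zeta_0$ be the coefficients of $f$ and $\zeta_\infty$ with respect to an $\R^{n+1}$-valued spherical harmonic of degree $l$. Near $0$, $y$ is a multiple of $y_l$. On $[T,\infty[$ it is a multiple of $p_l$, because $q_l$ grows faster than $e^s$. If $l>\ell$ then $\zeta_0=0$, and $y=0$ by Theorem\,\ref{design}\,(2). If $l\le\ell$ then $w(y'y_l-yy_l')$ vanishes near $0$ and near $\infty$, where $w$ now belongs to $k_c$. Its derivative is $\zeta_0w\gamma y_l$, so $\zeta_0=0$. Hence $y$ is a multiple of $y_l$, and $I(f)=0$ implies $y=0$. Thus $f=0$ and $\zeta_\infty=0$, a contradiction.
\end{proof}

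\begin{corollary}
\label{solution}
For large $R$ and each $\xi\in\mathcal O$ there are $\phi\perp v_\xi$ and $\zeta_\xi\in\Pol_\ell$ with $\norm{\phi}_2+\norm{\zeta_\xi}\le Ce^{-R/4}$ such that the equivariant map $u_\xi=(1-\abs{\phi}^2)^{1/2}v_\xi+\phi$ satisfies
\begin{gather}
\label{constrained}
 \tau(u_\xi)=\Pi_{u_\xi}(\gamma\zeta_\xi)\quad\text{and}\quad I(u_\xi)=I(v_\xi).
\end{gather}
The map $u_\xi$ is smooth, depends smoothly on $\xi$, and is homotopic to $\Sigma^2(\xi/\abs\xi)$.
\end{corollary}

\begin{proof}
For $u=(1-\abs\phi^2)^{1/2}v+\phi$ we have $\langle u,v\rangle>0$. Hence $u$ is homotopic to $v$, and $\Pi_v$ is injective on $u^\perp$. The equations \eqref{constrained} thus say that
\begin{gather*}
 \mathcal G(\phi,\zeta)=\bigl(\Pi_v\bigl(\tau(u)-\Pi_u(\gamma\zeta)\bigr),\;I(u)-I(v)\bigr)
\end{gather*}
vanishes. We have $\mathcal G(0)=(\tau(v),0)$ and $d\mathcal G(0)=\mathcal L$. Since $\rho$ is bounded, the second derivative of $\mathcal G$ is uniformly bounded in the weighted norms on a ball of fixed radius. By Lemma\,\ref{error} and Lemma\,\ref{linear}, $\mathrm{id}-\mathcal L^{-1}\mathcal G$ is a contraction of a smaller fixed ball, and its fixed point has norm $O(e^{-R/4})$. Smoothness follows from elliptic regularity and the implicit function theorem.
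\end{proof}

\bigskip

\section{The reduced energy}
\label{reduced}
In this section we show that $\E_R(\xi)=E(u_\xi)$ has the properties stated in Theorem\,C, and we deduce Theorems\,A and~B.

\begin{lemma}
\label{critical}
For $\dot\xi\in\Pol_\ell$ we have
\begin{gather}
\label{derivative}
 d\E_R(\xi)\,\dot\xi=-\int w\gamma\,\langle\zeta_\xi,Y\dot\xi\rangle\,ds\,dx .
\end{gather}
If $\xi$ is a critical point of $\E_R$ then $u_\xi$ is harmonic.
\end{lemma}

\begin{proof}
Let $\dot u$ be the derivative of $u_\xi$ in the direction $\dot\xi$. On the support of $\gamma$ we have $\mu=1$ and $f_\xi=Y\xi$. By \eqref{variation} and the first equation in \eqref{constrained}, the left side of \eqref{derivative} equals $-\int w\gamma\langle\zeta_\xi,\dot u\rangle$. The second equation gives $I(\dot u)=I(Y\dot\xi)$, so we may replace $\dot u$ by $Y\dot\xi$. The right side of \eqref{derivative} is a non-degenerate pairing of $\zeta_\xi$ and $\dot\xi$, since $d_l\int w\gamma y_l\,ds\neq0$ for all $l\le\ell$. Hence $\zeta_\xi=0$ at a critical point.
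\end{proof}

\begin{lemma}
\label{limit}
As $R\to\infty$, $d\E_R$ converges to $d\Phi$ uniformly on $\mathcal O$.
\end{lemma}

\begin{proof}
Write $u_\xi=(f,he^{it})$ and let $\norm{\dot\xi}_{L^2}\le1$. Let $K\ge K_0$ be large and fixed. The constants in the $O$-terms below do not depend on $K$.

On $\{\sigma\le-K\}$, Corollary\,\ref{solution} gives $\abs{f}+\abs{df}=O(e^{2\sigma/3})$ and $\gamma\zeta_\xi=O(e^\sigma)$. By \eqref{fpart} and \eqref{constrained} we have on this set
\begin{gather*}
 (\D+1)f=\gamma\zeta_\xi+O(e^{2\sigma}).
\end{gather*}
We multiply by $w\,Y\dot\xi=O(e^{-3\sigma/2})$ and integrate. Since $(\D+1)Y\dot\xi=0$, Green's formula and \eqref{derivative} yield
\begin{gather*}
 d\E_R(\xi)\,\dot\xi=\int_{\Sph^m}w\,\bigl(\langle f,\partial_sY\dot\xi\rangle-\langle\partial_sf,Y\dot\xi\rangle\bigr)_{\vert\sigma=-K}\,dx+O(e^{-K/2}).
\end{gather*}
At $\sigma=-K$ we have $w=e^{-13\sigma/6}$. By \eqref{left}, \eqref{Y} and Corollary\,\ref{solution},
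\begin{align*}
 f&=\bigl(e^{2\sigma/3}-b(\abs\xi)\,e^{3\sigma/2}\bigr)\,\xi+O(e^{2\sigma})+o(1),\\
 Y\dot\xi&=\bigl(e^{2\sigma/3}-b(1)\,e^{3\sigma/2}\bigr)\,\dot\xi+o(1)
\end{align*}
there, together with the first derivatives. Here $o(1)$ tends to $0$ uniformly as $R\to\infty$ with $K$ fixed. Since $\frac32+\frac23=\frac{13}6$ and $\frac32-\frac23=\frac56$, we arrive at
\begin{gather*}
 d\E_R(\xi)\,\dot\xi=\tfrac56\int_{\Sph^m}\bigl(b(\abs\xi)-b(1)\bigr)\langle\xi,\dot\xi\rangle\,dx+O(e^{-K/2})+o(1).
\end{gather*}
By \eqref{potential} the first term is $d\Phi(\xi)\,\dot\xi$. We let $R\to\infty$ and then $K\to\infty$.
\end{proof}

Corollary\,\ref{solution} and these two lemmas prove Theorem\,C.

\begin{proof}[Proof of Theorem\,A]
Choose $\ell$ so large that Theorem\,C applies and that Lemma\,D applies to each $\omega_i$. Let $\mathcal U$ be the set that Lemma\,D provides for $\omega_i$. Its closure is a compact subset of one component of $\mathcal O$. By Theorem\,C\,(2), $\E_R$ converges uniformly to $\Phi$ on $\overline{\mathcal U}$ after subtraction of suitable constants. For large $R$ the minimum of $\E_R$ over $\overline{\mathcal U}$ is therefore attained at a point $\xi\in\mathcal U$. By Theorem\,C\,(1) there is a harmonic map for $g_R$ that is homotopic to $\Sigma^2(\xi/\abs\xi)$ and hence to $\Sigma^2\omega_i$. The metrics $g_R$ do not depend on $i$, so one large $R$ serves all the $\omega_i$.
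\end{proof}

\begin{proof}[Proof of Theorem\,B]
By Serre's theorem, $\pi_i(\Sph^r)$ is finite for $i>r$ unless $r$ is even and $i=2r-1$. For $3\le n<N$, at least one of the groups $\pi_{N-2}(\Sph^{n-2})$ and $\pi_N(\Sph^n)$ is therefore finite. Hence there are only finitely many double suspensions to consider, and we apply Theorem\,A with $m=N-2$. By Freudenthal's theorem, the suspension $\pi_i(\Sph^r)\to\pi_{i+1}(\Sph^{r+1})$ is surjective for $i\le2r-1$. Thus each element of $\pi_N(\Sph^n)$ is a double suspension if $N\le2n-3$. Both theorems can be found in \cite{spanier}.
\end{proof}

\bigskip

\section{Polynomial maps of almost constant length}
\label{polynomials}
It remains to prove Lemma\,D. We compare the cost of leaving a homotopy class, which is at least a fixed power of $1/\ell$, with the cost of approximating a smooth map, which is smaller than every power.

\begin{lemma}
\label{bernstein}
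There is a constant $c_0>0$, independent of $\ell\ge1$, such that $\Phi(\xi)\ge c_0\ell^{-m}$ for all $\xi\in\Pol_\ell$ with $\max\bigl\vert\abs\xi-1\bigr\vert=\eta$.
\end{lemma}

\begin{proof}
Along a great circle, the inner product of $\xi$ with a unit vector is a trigonometric polynomial of degree at most $\ell$ that is bounded by $2$. By Bernstein's inequality its derivative is bounded by $2\ell$. Hence $\abs\xi$ is Lipschitz with constant $2\ell$, and $\bigl\vert\abs\xi-1\bigr\vert\ge\eta/2$ on a ball of radius $\eta/(4\ell)$. On this ball $P(\abs\xi)$ is bounded below by a positive constant that is independent of $\ell$.
\end{proof}

\begin{proof}[Proof of Lemma\,D]
We may assume that $\omega$ is smooth. Let $\xi^\ell$ be its orthogonal projection to $\Pol_\ell$. The expansion of a smooth map in spherical harmonics converges faster than any power of $1/\ell$ in each Sobolev norm. In particular, $\max\abs{\xi^\ell-\omega}=o(\ell^{-m})$, and so $\Phi(\xi^\ell)=o(\ell^{-m})$.

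For large $\ell$ let $\mathcal U$ be the component of the bounded open set
\begin{gather*}
 \bigl\{\xi\in\Pol_\ell\;\big\vert\;\max\bigl\vert\abs\xi-1\bigr\vert<\eta\bigr\}
\end{gather*}
that contains $\xi^\ell$. For each $\xi\in\mathcal U$ the map $\xi/\abs\xi$ is homotopic to $\xi^\ell/\abs{\xi^\ell}$ and hence to $\omega$. On $\partial\mathcal U$ we have $\max\bigl\vert\abs\xi-1\bigr\vert=\eta$. By Lemma\,\ref{bernstein}, $\Phi\ge c_0\ell^{-m}>\Phi(\xi^\ell)$ on $\partial\mathcal U$ if $\ell$ is large.
\end{proof}

\bigskip

\end{document}
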